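# Fusing of Nonsingular Bäcklund Transformations for the Real sl(n) KdV Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a Bäcklund-gauge transformation without singularities on the line is always a fusion of simpler ones that are also nonsingular. The answer depends on the real form of the $sl(n)$ KdV hierarchy. In the Hermitian form, for bounded solutions, any $n$ and matrix coefficients of any size, factors of Type $n$ and at most one of Type $n/2$ always suffice, for every flow and all times. In the split form with $n\ge3$ there are, for every $N\ge 2$, real periodic nonsingular transformations of Type $N$ with no nonsingular factorization.

## 1 Introduction

The equations of an integrable hierarchy share one spatial Lax operator. A gauge transformation between two such operators therefore gives a Bäcklund transformation for all flows at once. Frozen at a point, it describes an integrable defect [2], and products of gauge matrices describe the fusing of defects.

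In ref. [1] Gomes, Retore and Zimerman obtained the Type-I Bäcklund-gauge transformation of the KdV hierarchy from that of mKdV, and built the Type-II transformation by fusing two of Type I. The gauge construction was extended to $sl(n)$ in [3]. See also [4, 5] for the scalar Lax formulation and [6] for Boussinesq defects.

These constructions are local. Locally, and over the complex numbers, every transformation of a scalar Lax operator is a fusion of Type-I transformations, but the intermediate fields may have poles on the real line. This leaves open which elementary transformations are needed when all fields must be real and smooth.

For the scalar Schrödinger operator the question is known from supersymmetric quantum mechanics. It was conjectured in [7] that first and second order factors suffice. Andrianov and Sokolov [8, 9] proved this for a class of potentials that are positive and sufficiently regular at infinity, with nonpositive or nonreal factorization energies. For matrix Schrödinger operators, with no Hermiticity condition, Sokolov [10] found irreducible transformations of every order. We know of no corresponding result for Lax operators of order $n\ge3$.

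In this paper we treat every order $n$, and the two real forms turn out to behave in opposite ways.

* In the **Hermitian form** every nonsingular transformation is a fusion of nonsingular ones of Type $n$ and at most one of Type $n/2$ (Theorem 1). Matrix coefficients are allowed, and there is no condition on decay or on the Bäcklund parameters. The bound $n$ is optimal.
* In the **split form** with $n\ge3$ no bound exists: there are irreducible transformations of every Type (Theorem 2).

Theorem 1 is an analogue, for differential operators, of the factorization of unitary rational loops into simple elements [11]. Its proof starts from the Jacobi condition of the calculus of variations [12]. The proof of Theorem 2 uses the Lie saturation method of Jurdjevic and Kupka [13].

In Section 2 we set up the hierarchies and their real forms. In Section 3 we express the absence of singularities as a positivity condition. In Section 4 we prove both theorems and give examples. Some estimates and the time evolution are in the Appendix.

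## 2 The Algebraic Formalism and its Real Forms

Let $\partial=\partial_x$ and
$$L=\partial^n+u_{n-2}\partial^{n-2}+\dots+u_0 .$$
With $\Psi=(\psi,\dots,\partial^{n-1}\psi)^T$, the equation $L\psi=\lambda\psi$ reads $\partial\Psi=U\Psi$, where
$$U=\Lambda-\sum_{b=0}^{n-2}u_bE_{n,b+1},\qquad \Lambda=\sum_{i=0}^{n-1}e_i,\qquad e_0=\lambda E_{n,1},\qquad e_i=E_{i,i+1}\ \ (i\ge1).\tag{2.1}$$
The $sl(n)$ KdV flows are $\partial_{t_k}L=[M_k,L]$ with $M_k=(L^{k/n})_+$ [14]. We consider two real forms.

* **Split form.** The $u_b$ are real functions.
* **Hermitian form.** We replace $\partial$ by $D=-i\partial$, require $L=L^\dagger$ (formal adjoint), and take $M_k=i(L^{k/n})_+$, so that $M_k^\dagger=-M_k$. Here the $u_b$ may be $m\times m$ matrices.

For $n=2$, $m=1$ both forms are the real KdV hierarchy. For $n=3$, $k=2$ they give the "good" and the "bad" Boussinesq equation respectively.

We call an operator *monic* if its leading term is a power of $\partial$ (of $D$ in the Hermitian form). We call it *bounded* if its coefficients and all their $x$-derivatives are bounded on $\mathbb R$. Monic operators can be cancelled from either side of an identity.

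A Bäcklund-gauge transformation is a matrix $K$, polynomial in $\lambda$, with $\partial K=\tilde UK-KU$. Replacing $\lambda$ by $L$ in its first row gives, after normalization, a monic differential operator $B$ with
$$BL=\tilde LB .\tag{2.2}$$
Conversely, $B$ determines $K$. We say that $B$ has **Type $N$** if its order is $N$, and is **nonsingular** if its coefficients are smooth on $\mathbb R$. Fusing is composition.

For example, the Type-I matrix of [1] corresponds to $B=\partial+\frac12(w_1-w_2)$, with $L=\partial^2+\partial_xw_1$ and $\tilde L=\partial^2+\partial_xw_2$. The Type-II matrix of [1] corresponds to a product of two such operators.

We use the following standard facts [15]. A space $V$ of smooth $\mathbb C^m$-valued functions, of dimension $mN$, is the kernel of a smooth monic operator $B$ of order $N$ exactly when its Wronskian has no zeros. This means that no nonzero $\psi\in V$ vanishes at a point together with its first $N-1$ derivatives. In that case any differential operator annihilating $V$ has the form $CB$. Hence:

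* nonsingular transformations of $L$ correspond to $L$-invariant spaces $V=\ker B$ whose Wronskian has no zeros;
* nonsingular factorizations $B=B'B_1$ correspond to $L$-invariant subspaces $V_1\subset V$ whose Wronskian has no zeros.

Now let $L(t)$ solve a flow and transport $V$ by $\partial_t\psi=M_k\psi$. This is compatible with $R(L)\psi=0$ for any polynomial $R$, and it preserves $L$-invariance. As long as the Wronskian has no zeros, $\partial_tB+BM_k$ annihilates $V$, so it equals $\tilde MB$ with
$$\tilde M=BM_kB^{-1}+(\partial_tB)B^{-1}.\tag{2.3}$$
The last term has negative order, so $\tilde M$ is the operator $M_k$ of $\tilde L=BLB^{-1}$. Thus $\tilde L(t)$ solves the same flow.

## 3 Bäcklund Transformation in the Hermitian Form

Let $L$ be bounded and Hermitian. We call a transformation $B$ **Hermitian, with polynomial $P$,** if
$$B^\dagger B=P(L)\tag{3.1}$$
for a scalar polynomial $P$. This says that $K$ preserves the Lagrange bracket up to the factor $P(\lambda)$, so that up to a scalar it lies in the real form of the loop group.

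If $\tilde L$ is Hermitian, then $B^\dagger B$ commutes with $L$. So (3.1) is automatic when $L$ commutes only with its own polynomials. It is also automatic for real $B$ in the KdV case [8].

The polynomial $P$ is real and monic, and $2N=n\deg P$. Cancelling $B^\dagger$ and $B$ in $B^\dagger\tilde LB=P(L)L=B^\dagger\tilde L^\dagger B$ shows that $\tilde L=\tilde L^\dagger$. Cancelling $B$ in $BB^\dagger B=P(\tilde L)B$ gives $BB^\dagger=P(\tilde L)$.

**Lemma 1.** *If $B$ is nonsingular and Hermitian, then $B$ and $\tilde L$ are bounded, with bounds depending only on $P$ and on the bounds for $L$.*

The proof is in Appendix 6.1.

### 3.1 Lagrangian kernels

Write $\langle f,g\rangle=\int g^\dagger f\,dx$. Fix a smooth real function $\chi$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

For a real monic polynomial $R$, let $\mathcal N_R$ be the space of all smooth solutions of $R(L)\psi=0$. It has dimension $mn\deg R$. The Lagrange bracket of $R(L)$,
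$$\omega_R(\varphi,\psi)=\langle R(L)(\chi\varphi),\psi\rangle ,$$
is a nondegenerate skew-Hermitian form on $\mathcal N_R$. It is independent of $\chi$ and satisfies $\omega_R(L\varphi,\psi)=\omega_R(\varphi,L\psi)$. A subspace $V$ is *Lagrangian* if $V=V^\perp$.

For $V\subset\mathcal N_R$, let $\mathcal T(V)$ consist of the smooth functions $f$ that vanish near $-\infty$ and equal some $f_\infty\in V$ near $+\infty$. Then $R(L)f$ has compact support, and we set
$$q_R(f,g)=\langle R(L)f,g\rangle .$$
Green's formula gives
$$q_R(f,g)-\overline{q_R(g,f)}=\omega_R(f_\infty,g_\infty).\tag{3.2}$$
So $q_R$ is a Hermitian form on $\mathcal T(V)$ when $V$ is Lagrangian.

**Lemma 2.** *Let $n\deg R=2r$, and let $V\subset\mathcal N_R$ be $L$-invariant.*

*(a) $V$ is the kernel of a nonsingular Hermitian transformation with polynomial $R$ if and only if $V$ is Lagrangian and its Wronskian has no zeros.*

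*(b) If $V$ is Lagrangian and $q_R(f,f)\ge0$ on $\mathcal T(V)$, then its Wronskian has no zeros.*

*Proof.* (a) If $V=\ker B$ and $B^\dagger B=R(L)$, then $\omega_R(\varphi,\psi)=\langle B(\chi\varphi),B\psi\rangle=0$ on $V$. Since $\dim V=mr$, the space $V$ is Lagrangian.

Conversely, write $V=\ker B$ and $R(L)=CB$, with $B$ and $C$ monic of order $r$. For $f\in\mathcal T(V)$ and $\psi\in V$,
$$0=\omega_R(f_\infty,\psi)=\langle Bf,C^\dagger\psi\rangle .$$
The function $Bf$ runs over all of $C_c^\infty$. Hence $C^\dagger$ annihilates $V$, and $C^\dagger=B$.

(b) Suppose $\psi\in V$ vanishes at $x_0$ with its first $r-1$ derivatives. Let $f=\psi$ for $x>x_0$ and $f=0$ for $x\le x_0$. Then $f-\chi\psi$ is a compactly supported element of the Sobolev space $H^r$. The form $q_R$ extends by continuity to such functions and stays nonnegative.

The distribution $R(L)f$ lies in $H^{-r}$ and is supported at $x_0$. It is therefore a combination of the $\delta_{x_0}^{(j)}$ with $j<r$, and so $q_R(f,f)=0$. By Cauchy–Schwarz, $q_R(f,g)=0$ for all $g\in C_c^\infty$. Thus $R(L)f=0$, and $\psi=0$ by uniqueness for the differential equation. ∎

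### 3.2 Spectral measures

A bounded Hermitian $L$ is self-adjoint on $H^n$. Its resolvent preserves $H^\infty=\bigcap_k H^k$, and $C_c^\infty$ is a core. Let $\sigma(L)$ be its spectrum. Write $\mu_f$ and $\tilde\mu_f$ for the spectral measures of $f$ with respect to $L$ and $\tilde L$.

Let $B$ be nonsingular and Hermitian. By Lemma 1 it preserves $H^\infty$, so $(\tilde L-z)^{-1}B=B(L-z)^{-1}$ on $H^\infty$ for nonreal $z$. For $f\in H^\infty$ this gives
$$\langle(\tilde L-z)^{-1}Bf,Bf\rangle=\langle P(L)(L-z)^{-1}f,f\rangle ,$$
that is,
$$\tilde\mu_{Bf}=P\,\mu_f .\tag{3.3}$$
Since $P(L)=B^\dagger B$ and $P(\tilde L)=BB^\dagger$, we also have
$$P\ge0\quad\text{on}\quad\sigma(L)\cup\sigma(\tilde L).\tag{3.4}$$

## 4 Fusing and Type-N Bäcklund Transformations

### 4.1 The Hermitian form

Let $B$ be nonsingular and Hermitian, with polynomial $P$ and kernel $V$. Write $P=P_1P_2$ with real monic factors and $n\deg P_1$ even. We look for a right factor of $B$ with polynomial $P_1$.

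Put $Y=P_2(L)V\subset\mathcal N_{P_1}$. For $\varphi\in V$ and $\psi\in\mathcal N_{P_1}$ we have $\omega_{P_1}(P_2(L)\varphi,\psi)=\omega_P(\varphi,\psi)$. Since $V$ is Lagrangian, it follows that in $\mathcal N_{P_1}$
$$Y\subset Y^\perp=V\cap\mathcal N_{P_1}.\tag{4.1}$$
For any invariant Lagrangian $E\subset\mathcal N_{P_1}$, the space
$$V_1=Y+(E\cap V)\tag{4.2}$$
is then an invariant Lagrangian contained in $V$. Indeed, $V_1^\perp=Y^\perp\cap(E+Y)=V_1$.

**Lemma 3.** *Assume $P_2\ge0$ on $\sigma(\tilde L)$. Let $Z\subset V\cap\mathcal N_{P_1}$ be a subspace such that $V_1=Y+Z$ is an invariant Lagrangian. Suppose that for each $f\in\mathcal T(Z)$ there is a positive measure $\nu$ with*
$$\nu(\mathbb R)=q_{P_1}(f,f),\qquad\tilde\mu_{Bf}=P_2\,\nu .\tag{4.3}$$
*Then $B=B'B_1$, where $B_1$ and $B'$ are nonsingular and Hermitian, with polynomials $P_1$ and $P_2$.*

*Proof.* Every element of $\mathcal T(V_1)$ can be written as $f+P_2(L)F$ with $f\in\mathcal T(Z)$ and $F\in\mathcal T(V)$. The functions $g=BF$ and $h=Bf$ have compact support. Write $q=q_{P_1}$. Using $P(L)F=B^\dagger g$ we find
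$$q(P_2(L)F,f)=\langle g,h\rangle,\qquad q(P_2(L)F,P_2(L)F)=\int P_2\,d\tilde\mu_g=:a\ge0 .$$
By (4.3), $\tilde\mu_h$ is carried by $\{P_2>0\}$. Cauchy–Schwarz in the spectral representation of $\tilde L$ gives
$$|\langle g,h\rangle|^2\le\int P_2\,d\tilde\mu_g\int_{P_2>0}\frac{d\tilde\mu_h}{P_2}\le a\,\nu(\mathbb R).$$
The value of $q$ on $f+P_2(L)F$ is therefore
$$\nu(\mathbb R)+2\,\mathrm{Re}\langle g,h\rangle+a\ \ge\ \big(\sqrt{\nu(\mathbb R)}-\sqrt a\big)^2\ \ge\ 0 .$$

By Lemma 2, $V_1=\ker B_1$ with $B_1$ nonsingular, $B_1^\dagger B_1=P_1(L)$ and $B_1L=L_1B_1$. Since $V_1\subset V$, we have $B=B'B_1$ and $B'L_1=\tilde LB'$. Finally,
$$B_1^\dagger B'^\dagger B'B_1=P(L)=B_1^\dagger P_2(L_1)B_1 ,$$
so $B'^\dagger B'=P_2(L_1)$. ∎

By (3.3), condition (4.3) holds with $\nu=P_1\mu_f$ whenever
$$P_1\ge0\ \text{ on }\ \sigma(L)\qquad\text{and}\qquad\mathcal T(Z)\subset H^\infty .\tag{4.4}$$
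This already gives an exact criterion when the factors have no common root.

**Corollary.** *If $P_1$ and $P_2$ are coprime, then $B$ has a nonsingular Hermitian right factor with polynomial $P_1$ if and only if $P_1\ge0$ on $\sigma(L)$ and $P_2\ge0$ on $\sigma(\tilde L)$.*

*Proof.* The operator $P_2(L)$ is invertible on $\mathcal N_{P_1}$, so $Y=Y^\perp$ by (4.1). Lemma 3 then applies with $Z=0$. The converse is (3.4) for the two factors. ∎

Repeated roots need a nonzero $Z$, and the order in which roots are removed matters.

**Theorem 1.** *Let $L$ be bounded and Hermitian, with any $n\ge2$ and $m\ge1$. Let $B$ be a nonsingular Hermitian transformation whose polynomial has degree $d\ge1$. Then*
$$B=B_s\cdots B_1,\qquad s=\lceil d/2\rceil ,$$
*where the $B_j$ are nonsingular Hermitian transformations between bounded Hermitian operators. All have Type $n$, except that $B_s$ has Type $n/2$ if $d$ is odd.*

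*Suppose moreover that $L=L(0)$, where $L(t)$, $t\in I$, is a smooth solution of one of the flows, bounded uniformly on compact subintervals of $I$. Then $B$ and its factorization extend without singularities to all $t\in I$, and every intermediate operator solves the same flow.*

*Proof.* By Lemma 1 and induction, it suffices to split off a right factor with $\deg P_1=2$ when $d\ge3$.

**Case 1.** Suppose $P$ has a root $z$ that is nonreal, or has multiplicity at least three, or is double and is the largest real root. Take $P_1=(\lambda-z)(\lambda-\bar z)$.

By (3.4), $P_2\ge0$ on $\sigma(\tilde L)\setminus\{z\}$. If $z$ is real, then $P_2(z)\ge0$ by the choice of $z$. So $P_2\ge0$ on $\sigma(\tilde L)$.

The space $E=\ker(L-z)$ is Lagrangian in $\mathcal N_{P_1}$. It has half the dimension, and on it
$$\omega_{P_1}(\varphi,\psi)=\langle(L-z)(\chi\varphi),(L-z)\psi\rangle=0 .$$
Take $Z=E\cap V$ as in (4.2). For $f\in\mathcal T(Z)$, both $\xi=(L-z)f$ and $h=Bf$ have compact support, and $q_{P_1}(f,f)=\|\xi\|^2$. We claim that $\nu=\mu_\xi$ satisfies (4.3).

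Since $(\tilde L-z)h=B\xi$, equation (3.3) gives $|\lambda-z|^2\tilde\mu_h=P\mu_\xi$. Hence $\tilde\mu_h=P_2\mu_\xi$ away from the point $z$. The total masses also agree:
$$\|h\|^2=\langle P(L)f,f\rangle=\langle P_2(L)\xi,\xi\rangle .$$
So the two measures are equal, and Lemma 3 applies.

**Case 2.** Otherwise all roots are real, the largest root $\lambda_1$ is simple, and the next root $\lambda_2$ is simple or double. Take $P_1=(\lambda-\lambda_1)(\lambda-\lambda_2)$.

Since $P<0$ on $(\lambda_2,\lambda_1)$, this interval misses $\sigma(L)$, so $P_1\ge0$ on $\sigma(L)$. Also $P_2\ge0$ on $[\lambda_2,\infty)$, and $P_2=P/P_1\ge0$ on the part of $\sigma(\tilde L)$ below $\lambda_2$. If $\lambda_2$ is simple, the Corollary applies.

If $\lambda_2$ is double, then $P<0$ on a punctured neighbourhood of $\lambda_2$, which therefore misses $\sigma(L)$. Let $E_+$ consist of the solutions of $L\psi=\lambda_2\psi$ that are square integrable near $+\infty$. By Appendix 6.2, $E_+$ is Lagrangian in $\ker(L-\lambda_2)$ and $\mathcal T(E_+)\subset H^\infty$.

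The decomposition $\mathcal N_{P_1}=\ker(L-\lambda_1)\oplus\ker(L-\lambda_2)$ is orthogonal for $\omega_{P_1}$. On each summand $\omega_{P_1}$ is a nonzero multiple of the Lagrange bracket of $L$. Since $P_2(\lambda_1)\ne0$, equation (4.1) shows that $Y_1=Y\cap\ker(L-\lambda_1)$ is Lagrangian in the first summand. Now (4.2) with $E=Y_1\oplus E_+$ shows that $Y+Z$ is an invariant Lagrangian for $Z=E_+\cap V$. Condition (4.4) holds, and Lemma 3 applies.

The statement about time evolution is proved in Appendix 6.3. ∎

### 4.2 The split form

**Theorem 2.** *Let $n\ge3$, $N\ge2$ and $0<\lambda_1<\dots<\lambda_N$. There are real smooth periodic operators $L$, $\tilde L$ of order $n$, and a real periodic nonsingular transformation $B$ of Type $N$ between them, with the following properties.*

* *The eigenvalues of $L$ on $\ker B$ are $\lambda_1,\dots,\lambda_N$.*
* *$B$ is not a product of two nonsingular transformations of positive Type, real or complex.*

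*Proof.* We construct $L$ and real solutions $L\psi_j=\lambda_j\psi_j$ such that the full Wronskian has no zeros, while the Wronskian of every nonempty proper subset changes sign. This suffices, because the invariant subspaces of $\mathrm{span}(\psi_j)$ are spanned by subsets of the $\psi_j$. The idea is to treat the gauge potential as a control.

**Step 1: the control system.** Let $y=(y_1,\dots,y_N)\in(\mathbb R^n)^N$. A traceless polynomial matrix $X(\lambda)$ defines the vector field $y_j'=X(\lambda_j)y_j$. For $r=an+b$ with $0\le b<n$, put $\eta_r(y_j)=\lambda_j^a\,(y_j)_{b+1}$. For $S\subset\{1,\dots,N\}$ define
$$W_S(y)=\det\big(\eta_r(y_j)\big)_{0\le r<|S|,\ j\in S},\qquad W=W_{\{1,\dots,N\}},\qquad\Omega=\{W>0\}.$$

The following properties come from row operations.

* Lower unitriangular matrices preserve every $W_S$.
* Positive diagonal matrices multiply every $W_S$ by a positive number.
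* The matrix $\exp(te_i)$ replaces $\eta_r$ by $\eta_r+t\eta_{r+1}$ for $r\equiv i-1\pmod n$. So it preserves $W$ unless $i\equiv N\pmod n$.

As controls we allow the convex set
$$\mathcal U=\Big\{\sum_{i=0}^{n-1}a_ie_i+Q:\ a_i>0,\ Q\text{ real, lower triangular, traceless and independent of }\lambda\Big\}.$$
For $y,y'\in\Omega$, write $y\rightsquigarrow y'$ if every neighbourhood of $y'$ can be reached from $y$, without leaving $\Omega$, by a piecewise constant control in $\mathcal U$. This relation is closed in $y'$. It is transitive by continuous dependence on initial data.

**Step 2: $y\rightsquigarrow y'$ whenever $y$ and $y'$ lie in the same component of $\Omega$.** Let $\mathcal C$ be the set of $X\in sl(n,\mathbb R)^N$ such that $y\rightsquigarrow e^{tX}y$ whenever $t\ge0$ and the arc $\{e^{sX}y:0\le s\le t\}$ lies in $\Omega$.

A compact arc in $\Omega$ stays in $\Omega$ under uniformly small changes. So $\mathcal C$ is closed, and by the Trotter product formula it is a convex cone. It contains $\mathcal U$, hence it contains every $e_i$ and $\pm f_j$, where $f_j=E_{j+1,j}$ for $1\le j<n$.

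Suppose a group element $g$ preserves $\Omega$ and $y\rightsquigarrow g^{\pm1}y$ for all $y\in\Omega$. Then $g\,\mathcal C\,g^{-1}\subset\mathcal C$, because
$$y\rightsquigarrow g^{-1}y\rightsquigarrow e^{tX}g^{-1}y\rightsquigarrow ge^{tX}g^{-1}y .$$

Call an index $j\in\mathbb Z/n$ *free* if $j\not\equiv0$ and $j\not\equiv N$. For free $j$, the element $e_j-f_j\in\mathcal C$ generates a periodic group of rotations that preserve $W$. Each of these rotations can therefore serve as $g$.

* The quarter turn takes $\pm f_j$ to $\mp e_j$. Hence $-e_j\in\mathcal C$.
* The half turn is diagonal, with entries $-1$ in positions $j$ and $j+1$ and $1$ elsewhere. Since $n\ge3$, it takes $e_{j\pm1}$ to $-e_{j\pm1}$. Hence $-e_{j\pm1}\in\mathcal C$.

An index that is not free has two distinct neighbours in $\mathbb Z/n$, and at least one of them is free. Therefore $\pm e_i\in\mathcal C$ for all $i$.

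The $e_i$ and $f_j$ generate $sl(n,\mathbb R[\lambda])$. This algebra maps onto $sl(n,\mathbb R)^N$ because the $\lambda_j$ are distinct. So these vector fields and their brackets span the tangent space at every point of $\Omega$.

By the Chow–Rashevskii theorem [16], any two points of a component of $\Omega$ are joined inside $\Omega$ by finitely many integral arcs of the fields $\pm e_i$, $\pm f_j$. All of these fields lie in $\mathcal C$, which proves Step 2.

**Step 3: each $W_S$ changes sign inside one component.** Let $\kappa_j=\lambda_j^{1/n}>0$ and $y_j^*=(1,\kappa_j,\dots,\kappa_j^{n-1})^T$. Every $W_S(y^*)$ is a positive Vandermonde determinant.

Fix a nonempty proper subset $S$ and some $j\in S$. Keep $y_l=y_l^*$ for $l\ne j$. Then $W$ and $W_S$ are linear functionals of $y_j$. Let $\theta\ne1$ be an $n$-th root of unity, and evaluate them on the complex vector $(1,\theta\kappa_j,\dots,(\theta\kappa_j)^{n-1})^T$. Compared with its value at $y_j^*$, the ratio $W/W_S$ is multiplied by
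$$\prod_{l\notin S}\frac{\theta\kappa_j-\kappa_l}{\kappa_j-\kappa_l},$$
which has modulus greater than $1$.

So the two functionals are not proportional. There is then a real line through $y^*$ on which $W$ is constant and $W_S$ is not. This line lies in $\Omega$ and contains a point with $W_S<0$.

**Step 4: a periodic trajectory.** The matrix $\Lambda(\lambda_j)$ has the simple eigenvalues $\theta\kappa_j$, $\theta^n=1$. The matrices $e^{T(\Lambda(\lambda_j)-\kappa_j)}$ therefore fix $y_j^*$ and are bounded for $T\ge0$. As $T\to\infty$ they converge to a projection $v\mapsto\ell_j(v)y_j^*$.

The set $\Omega$ is invariant under positive rescaling of each $y_j$. Hence $y^*$ has an open neighbourhood $\mathcal O$ on which all $\ell_j(y_j)>0$ and $e^{T\Lambda}y\in\Omega$ for all $T\ge0$.

By Steps 2 and 3, some piecewise constant control produces a trajectory that

* starts at $y^*$ and stays in $\Omega$;
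* makes each $W_S$, for $S$ nonempty and proper, take both signs;
* ends in $\mathcal O$.

These properties survive small changes of the initial point and $L^1$-small changes of the control. We may thus take the control to be smooth, with values in $\mathcal U$, and equal to $\Lambda$ near both ends. We may also assume that the properties hold for all initial points in $\prod_j\mathcal B_j$, where $\mathcal B_j$ is a small closed ball around $y_j^*$ in the hyperplane $\{\ell_j=1\}$.

Now continue with the control $\Lambda$ for a long time $T$. The total transfer matrix at $\lambda_j$ maps $\mathcal B_j$ into the positive cone over $\mathcal B_j$. By Brouwer's theorem it has an eigenvector in $\mathcal B_j$, with eigenvalue $\rho_j>0$.

Start from these eigenvectors and repeat the control periodically. We obtain a trajectory in $\Omega$, defined on all of $\mathbb R$, along which $y_j$ is multiplied by $\rho_j$ over each period and every proper $W_S$ changes sign.

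**Step 5: the scalar operator.** Let $s$ be the parameter along the trajectory. The change of variable $dx=(a_0\cdots a_{n-1})^{1/n}ds$ makes $\prod a_i=1$. A periodic positive diagonal gauge transformation of determinant one then makes every $a_i=1$. A periodic lower unitriangular gauge transformation finally brings the potential to the form (2.1) [14].

None of these operations changes the sign of any $W_S$. Now $y_j=(\psi_j,\dots,\partial^{n-1}\psi_j)^T$ and $L\psi_j=\lambda_j\psi_j$. Since $\eta_{an+b}(y_j)=\partial^bL^a\psi_j$, the determinant $W_S$ is the Wronskian of the $\psi_j$ with $j\in S$.

The monic operator $B$ with kernel $\mathrm{span}(\psi_j)$ is thus real, nonsingular and irreducible. It is periodic because its kernel is invariant under translation by a period, and so $\tilde L$ is periodic too. ∎

These examples persist under the flows for short times. Let $L(t)$ be a smooth periodic solution of any split flow with $L(0)=L$. The transported functions $\psi_j$ keep their multipliers $\rho_j$. So $W>0$ and the sign changes of the $W_S$ persist for small $|t|$, and by (2.3) $B(t)$ is an irreducible transformation between two solutions.

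For $n=2$ the argument fails in Step 2: the half turn is $-1$ and cannot reverse $e_0$. This agrees with Theorem 1.

### 4.3 Examples

* **Vacuum to two solitons.** Let $L=-\partial^2$ and $V=\mathrm{span}(\cosh\kappa_1x,\sinh\kappa_2x)$, with $0<\kappa_1<\kappa_2$. Then $P=(\lambda+\kappa_1^2)(\lambda+\kappa_2^2)$ and $\sigma(\tilde L)=\{-\kappa_2^2,-\kappa_1^2\}\cup[0,\infty)$. The Corollary allows $P_2=\lambda+\kappa_2^2$ and excludes $P_2=\lambda+\kappa_1^2$. This matches the fact that only $\sinh\kappa_2x$ has a zero.

* **Type $n$ is needed in Theorem 1.** Let $z$ be nonreal, and let $\varphi\ne0$ solve $L\varphi=z\varphi$ and be square integrable near $+\infty$. For $L=D^n$ one can take any nonzero combination of the $e^{i\kappa x}$ with $\kappa^n=z$ and $\mathrm{Im}\,\kappa>0$. With $[\,\cdot\,,\cdot\,]$ the Lagrange bracket of $L$, set
$$V=\mathbb C\varphi\oplus\{\psi\in\ker(L-\bar z):[\psi,\varphi]=0\}.$$
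This is an invariant Lagrangian for $P=(\lambda-z)(\lambda-\bar z)$. If $c\varphi+\psi\in V$ vanishes at $x_0$ with $n-1$ derivatives, then
$$0=c\,[\varphi,\varphi](x_0)=c\,(\bar z-z)\int_{x_0}^\infty|\varphi|^2dx .$$
So $c=0$ and $\psi=0$. This is the binary Darboux transformation [15], and it is nonsingular of Type $n$. It has no Hermitian right factor of lower Type, since such a factor would require a real eigenvalue of $L$ on $V$.

* **Type III for Boussinesq.** For $n=3$, $k=2$ the split flow is the good Boussinesq equation, whose periodic Cauchy problem is locally well posed [17]. Theorem 2 with $N=3$ gives a real nonsingular transformation that is not a nonsingular fusion of a Type-I and a Type-II transformation, in either order.

## 5 Conclusions

Ref. [1] builds the Type-II transformation of the KdV hierarchy by fusing. We have studied the converse for real fields without singularities, for Lax operators of every order.

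In the Hermitian form, Types $n$ and $n/2$ generate all nonsingular Hermitian transformations. The reason is that nonsingularity follows from the positivity of a quadratic form, and this positivity passes to a suitably chosen factor. In the split form with $n\ge3$ the gauge potential can move the eigenfunctions in every direction, and irreducible transformations of every Type exist.

The results have the following limits. Theorem 1 assumes bounded coefficients and the reality condition (3.1). Theorem 2 concerns a fixed time and short time intervals, and we do not know whether its examples can be made nonsingular for all times. It also does not exclude a factorization of $B\,R(L)$ for some polynomial $R$.

It would be natural to extend the dichotomy to the other Drinfeld–Sokolov hierarchies. Step 2 suggests that it is governed by the existence of an invariant convex cone in the real Lie algebra.

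## 6 Appendix

### 6.1 Proof of Lemma 1

Write $B=\sum_{j\le N}b_jD^j$. Integration by parts gives
$$\|Bf\|^2=\langle P(L)f,f\rangle\le C\|f\|_{H^N}^2,\qquad f\in C_c^\infty .$$
Take $f=\vartheta(x-x_0)(x-x_0)^jc$, where $c\in\mathbb C^m$ and $\vartheta$ is a cutoff equal to $1$ on $[-1,1]$. Induction on $j$ bounds each $b_j$ in $L^2(x_0-1,x_0+1)$, uniformly in $x_0$.

For $\psi\in\ker B$ let $J\psi=(\psi,\dots,\partial^{N-1}\psi)(x_0)$. By Gronwall's inequality, $|\psi|\le C|J\psi|$ on $[x_0-1,x_0+1]$. The function $\psi$ also solves $P(L)\psi=0$, whose coefficients are bounded. Interior estimates then give
$$|\partial^l\psi(x_0)|\le C_l\,|J\psi|\qquad\text{for all }l.\tag{6.1}$$

Choose a basis of $\ker B$, arranged as a matrix $\Phi$, whose Wronskian matrix $\mathcal W$ is the identity at $x_0$. Up to powers of $i$, the $b_j$ with $j<N$ are the blocks of $-(\partial^N\Phi)\mathcal W^{-1}$. By (6.1), all their derivatives at $x_0$ are bounded uniformly in $x_0$.

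Finally, (2.2) expresses the coefficients of $\tilde L$ as differential polynomials in those of $B$ and $L$. ∎

### 6.2 Square integrable solutions in a gap

Let $z$ be real, and suppose a punctured neighbourhood of $z$ misses $\sigma(L)$. Let $E_\pm\subset\ker(L-z)$ consist of the solutions that are square integrable near $\pm\infty$. Write $\omega$ for the form $\omega_R$ with $R=\lambda-z$.

If $f\in\mathcal T(E_+)$, then $f\in L^2$ and $(L-z)f\in C_c^\infty$, so $f\in H^\infty$. By self-adjointness and (3.2), $\omega$ vanishes on $E_+$. Exchanging the two ends of the line shows that it vanishes on $E_-$. Both spaces thus have dimension at most $mn/2$.

The space $E_0=E_+\cap E_-$ is the $L^2$ eigenspace at $z$. Let $\varphi\in\ker(L-z)$ be $\omega$-orthogonal to $E_0$. Then $(L-z)(\chi\varphi)$ is orthogonal to $E_0$ in $L^2$. By the assumption on $z$, it equals $(L-z)f$ for some $f\in H^n$.

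The solution $\psi=\chi\varphi-f$ lies in $E_-$, and $\varphi-\psi$ lies in $E_+$. Hence $E_0^\perp\subset E_++E_-$, and
$$\dim E_++\dim E_-=\dim(E_++E_-)+\dim E_0\ge mn .$$
Both spaces therefore have dimension $mn/2$ and are Lagrangian.

### 6.3 Time evolution

Transport $V=\ker B$ by $\partial_t\psi=M_k\psi$. From $M_k^\dagger=-M_k$ and $\partial_tP(L)=[M_k,P(L)]$ we get
$$\partial_t\,\omega_P(\varphi,\psi)=\big\langle P(L)\big(\chi M_k\varphi-M_k(\chi\varphi)\big),\psi\big\rangle=0 ,$$
because the inner expression has compact support. So $V(t)$ is an invariant Lagrangian for all $t\in I$.

Fix a compact interval $I_0\subset I$ containing $0$. At each $x$, represent a solution of $P(L)\psi=0$ by its derivatives of orders $0,\dots,2N-1$. The transport is then a linear ordinary differential equation in $t$, with coefficients bounded on $\mathbb R\times I_0$. The Wronskian is nonzero at $x$ exactly when $V(t)$ is a graph over the derivatives of order less than $N$.

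Suppose this holds for all $x$ at some time $t_0\in I_0$. By Lemma 2(a) and (6.1), the graph has slope bounded by a constant independent of $x$ and $t_0$. It therefore remains a graph for $t\in I_0$ with $|t-t_0|<\delta$, where $\delta>0$ is independent of $x$ and $t_0$. Finitely many such steps cover $I_0$.

Thus $B(t)$ is nonsingular and Hermitian on all of $I$. By (2.3) and Lemma 1, $\tilde L(t)$ is a solution of the same flow, bounded uniformly on compact subintervals.

The same argument applies to each subspace $\ker(B_j\cdots B_1)\subset V$. The transport preserves the inclusions between these subspaces, so the whole factorization extends to $I$. ∎
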